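# Nonlinear stability of the massless scalar polarization of $f(R)$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

The scalar polarization of $f(R)$ gravity reduces to a breathing mode when the scalar mass vanishes at the de Sitter point. Such a point has been argued to be stable when it is a degenerate minimum of the effective potential. However, linear theory cannot decide this question, and the available nonlinear theorems need a positive mass or a constant potential. We settle it for the full vacuum field equations, with compact spatial slices and no symmetry. For analytic $f$, a massless de Sitter point is nonlinearly stable if and only if $f(R)/R^2$ has a local maximum there. At a minimum of the potential of order $2K$, we obtain the late-time profile of the curvature perturbation, which decays at the sharp rate $t^{-1/(2K-2)}$. We then test specific models analytically. The Hu-Sawicki and Starobinsky models fail for all positive parameters. The Gogoi-Dev model succeeds at exactly one parameter point, where it has a ghost at $R=0$. Finally, for every $K\ge2$ we construct models with a stable massless point that are ghost-free for all $R\geq0$.

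## 1. Introduction

The accelerating expansion of the Universe [1] can be attributed either to dark energy or to a modification of General Relativity. One of the simplest modifications is metric $f(R)$ gravity [2], whose dark energy models usually end in a de Sitter stage of constant curvature $R_d$.

Gravitational wave polarizations offer a way to test such theories [3]. Besides the two tensor modes, $f(R)$ gravity has a scalar mode that mixes breathing and longitudinal motion [4]. Recent linear analyses can be found in [5, 6]. The longitudinal part is governed by the scalar mass $m$, so a breathing mode without it calls for a de Sitter stage that is both massless and stable.

In [7], Du and Li proposed that this happens when the de Sitter point is a degenerate local minimum of the effective potential, building on [8]. From plots of the parameter spaces, they concluded that such a minimum is absent in the Hu-Sawicki [9] and Starobinsky [10] models and present in the Gogoi-Dev model [11]. Stability itself was inferred from the shape of the potential, and was not derived from the field equations.

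Earlier stability results do not fill this gap. The analysis of inhomogeneous perturbations in [12] is linear, and at $m=0$ the linear equations are the same for a minimum, a maximum and an inflection point. In [13], potentials with a positive lower bound are treated nonlinearly, but for homogeneous solutions. Without symmetry, Friedrich [14] proved the stability of de Sitter space in General Relativity, and Ringström [15] proved it for a scalar field whose potential satisfies $U(0)>0$, $U'(0)=0$ and $U''(0)>0$. A positive second derivative is also assumed in [16]. In [17], Fournodavlos treated a constant potential, which corresponds to $f\propto R^2$. All of these nonlinear results without symmetry rest on exponential convergence, which fails at a degenerate minimum. To our knowledge, that case has remained open.

Here we prove that the potential criterion of [7], supplemented by the case $f\propto R^2$, is necessary and sufficient for nonlinear stability, and we find the late-time behavior of the perturbed solutions. We use the symmetric hyperbolic formulation of [18], extended to a scalar field. As in work on big bang singularities [19], high derivatives are allowed to grow while the solution itself is controlled by ordinary differential equations. The massless field is handled by factorizing its equation along each comoving geodesic, which needs only the sign of $U'$.

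The paper proceeds as follows. Section 2 reviews the field equations, the polarizations and the models. Section 3 states and proves the stability theorems. Section 4 applies them to known models and constructs new ones. Section 5 contains the discussions and conclusions. We use $c=8\pi G=1$ and the signature $(-+++)$.

## 2. Polarizations and $f(R)$ gravity

This section fixes the notation for massless de Sitter points, relates them to the breathing mode, and lists the models to be tested.

### 2.1 Field equations

The vacuum field equations and their trace are

$$f'R_{\mu\nu}-\tfrac12 f g_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)f'=0,\qquad 3\Box f'=W(R)\equiv 2f-Rf'. \tag{1}$$

A de Sitter point is a value $R_d=12H^2>0$ with $W(R_d)=0$. We always assume $f'(R_d)>0$. The scalar mass is given by

$$m^2(R)=\frac{W'}{3f''}=\frac13\left(\frac{f'}{f''}-R\right). \tag{2}$$

The point is *massless* if $W'(R_d)=0$. In that case $f''(R_d)=f'(R_d)/R_d>0$.

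Let $\ell\ge3$ be the first order at which $f^{(\ell)}(R_d)\neq0$. Since $W''=-Rf'''$, at a massless point we have

$$W(R)=-\frac{R_d\,f^{(\ell)}(R_d)}{(\ell-1)!}(R-R_d)^{\ell-1}+O\big((R-R_d)^{\ell}\big). \tag{3}$$

We say that the point has *order $K$* if $\ell=2K$ and $f^{(2K)}(R_d)<0$. The effective potential of [7] obeys $dV/df'=W/3$, so this is their condition for a degenerate minimum. For a point of order $K$ we define the positive constants

$$a=-\frac{R_d^{2K-1}f^{(2K)}(R_d)}{(2K-1)!\,f'(R_d)},\qquad \Gamma=\frac83(K-1)\,aH. \tag{4}$$

Near $R_d$ we can pass to the Einstein frame [2] by setting

$$F=\frac{f'(R)}{f'(R_d)},\qquad \hat g=Fg,\qquad \varphi=\sqrt{\tfrac32}\,\ln F,\qquad U(\varphi)=\frac{Rf'-f}{2f'(R_d)F^2}. \tag{5}$$

Eq. (1) is then equivalent to

$$\hat R_{\mu\nu}=\partial_\mu\varphi\,\partial_\nu\varphi+U\hat g_{\mu\nu},\qquad \hat\Box\varphi=U'(\varphi)=\frac{W}{\sqrt6\,f'(R_d)F^2}. \tag{6}$$

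At a massless point, $U(0)=3H^2$ and $U'(0)=U''(0)=0$. The relative curvature perturbation is

$$\Delta\equiv\frac{R-R_d}{R_d}=\sqrt{\tfrac23}\,\varphi\,\big(1+O(\varphi)\big). \tag{7}$$

At a point of order $K$, Eqs. (3), (4), (6) and (7) give

$$U'(\varphi)=\lambda\varphi^{n+1}\big(1+O(\varphi)\big),\qquad n=2K-2,\qquad \lambda=4aH^2\left(\tfrac23\right)^{n/2}. \tag{8}$$

### 2.2 Polarization modes

At linear order the scalar field does not source $\hat g$. A scalar wave is therefore $g=(1-s)g_{\rm dS}$, where $s=\delta F$ and $(\Box-m^2)s=0$. In an orthonormal frame, the conformal change of the Riemann tensor perturbs the tidal matrix $T_{ij}=-R_{i0j0}$ by

$$\delta T_{ij}=H^2s\,\delta_{ij}+\tfrac12\left(\nabla_i\nabla_js-\delta_{ij}\nabla_0\nabla_0s\right). \tag{9}$$

For a plane wave along $z$ in the flat slicing, the wave equation turns this into

$$\delta T_{xx}=\delta T_{yy}=H^2s-\tfrac12(\ddot s+H\dot s),\qquad \delta T_{zz}=\left(H^2+\tfrac12m^2\right)s+H\dot s. \tag{10}$$

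For $H\to0$ these are the breathing and longitudinal modes of [4]. For $m=0$ and frequency $\omega\gg H$, the wave is a breathing mode up to corrections of order $H/\omega$. By a *stable massless scalar polarization* we mean this mode on a stable massless de Sitter background.

### 2.3 Specific models of $f(R)$ gravity

Let $R_c>0$ be a curvature scale, and write $x=R/R_c$ and $\bar f(x)=f(R)/R_c$. With $\alpha,\beta>0$, the models considered in [7] are

$$\bar f=x-\alpha\frac{x^{2\beta}}{1+x^{2\beta}}\qquad\text{(Hu-Sawicki)}, \tag{11}$$

$$\bar f=x-\alpha\left[1-(1+x^2)^{-\beta}\right]\qquad\text{(Starobinsky)}, \tag{12}$$

$$\bar f=x-\frac{\alpha}{\pi}\arctan(x^2)-\beta\left(1-e^{-x}\right)\qquad\text{(Gogoi-Dev)}. \tag{13}$$

Each has $f(0)=0$ and approaches $R-2\Lambda$ at large curvature. We also consider the exponential model $\bar f=x-\alpha(1-e^{-x})$ [20] and the Tsujikawa model $\bar f=x-\alpha\tanh x$ [21].

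## 3. Constraints for stable massless scalar polarization

In this section we state the two stability theorems and then prove them. We set $H=1$, except where $H$ is displayed.

### 3.1 Stability criterion

The background is de Sitter space, either with flat toroidal slices and scale factor $e^{t}$, or with spherical slices and scale factor $\cosh t$. Initial data consist of the spatial metric $h$ and second fundamental form $k$ of $\hat g$, the field $\varphi$, and its normal derivative $p$. They are always smooth and satisfy the constraint equations.

We call the de Sitter point *nonlinearly stable* if the following holds for every $\delta_0>0$. All data close enough to the background data in the $C^\infty$ topology have a development that is future causally geodesically complete, with $|\Delta|<\delta_0$ everywhere to the future.

**Theorem 1.** *Let $f$ be analytic near a massless de Sitter point $R_d$. The following are equivalent:*

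1. *The point is nonlinearly stable.*
2. *The function $f(R)/R^2$ has a local maximum, not necessarily strict, at $R_d$.*
3. *Either the point has some order $K\ge2$, or $f\propto R^2$ near $R_d$.*

The stability part follows from a quantitative result that allows other topologies. Let $\Sigma$ be a closed three-manifold with a fixed global frame $X_1,X_2,X_3$. Every closed orientable three-manifold has one. Let $e_I=e_I^aX_a$ be an $h$-orthonormal frame and $D$ the connection of $h$. Repeated indices are summed, and we define

$$\kappa_{IJ}=k_{IJ}-\delta_{IJ},\qquad \gamma_{IJB}=h(D_{e_I}e_J,e_B)=-\gamma_{IBJ},\qquad \psi_I=e_I\varphi. \tag{14}$$

The sign of $k$ is positive for expansion. We write $\theta=\operatorname{tr}k$ and $\tau=\operatorname{tr}\kappa$, and $\sigma$ is the trace-free part of $k$. The unknowns are collected into $e=(e_I^a)$ and $u=(\kappa,\gamma,\varphi,p,\psi)$, with

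$$|u|^2=\kappa_{IJ}\kappa_{IJ}+\tfrac12\gamma_{IJB}\gamma_{IJB}+\varphi^2+p^2+\psi_I\psi_I. \tag{15}$$

The Sobolev norm $\|\cdot\|_s$ is built from at most $s$ derivatives $X_a$ and a fixed volume form. The size of the data is

$$\varepsilon=\|u(0)\|_3+\|e(0)\|_3. \tag{16}$$

Smallness of $e$ means that the slice is large compared with the Hubble radius.

**Theorem 2.** *Let $f$ be smooth near a massless de Sitter point, with $(R-R_d)W(R)\ge0$ near $R_d$. There are constants $\varepsilon_0,C>0$, depending only on $f$, $\Sigma$ and $X_a$, such that the following holds whenever $\varepsilon\le\varepsilon_0$.*

*(a) The solution exists on $[0,\infty)\times\Sigma$ in the form $\hat g=-dt^2+h(t)$, and*

$$|u|\le C\varepsilon,\qquad |\sigma|+|\psi|+|\mathrm{Ric}(h)|\le C\varepsilon e^{-3t/4}. \tag{17}$$

*Both $g$ and $\hat g$ are future causally geodesically complete.*

*(b) If the point has order $K$, there is a continuous function $\mathcal A$ on $\Sigma$ such that, uniformly in $t$ and $\mathbf x\in\Sigma$,*

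$$\Delta(t,\mathbf x)=\frac{\mathcal A(\mathbf x)\,\big(1+O(\varepsilon)\big)}{\left[1+\Gamma\mathcal A(\mathbf x)^{2K-2}\,t\right]^{1/(2K-2)}}+O\big(\varepsilon e^{-3Ht/4}\big), \tag{18}$$

$$\mathcal A=\sqrt{\tfrac23}\left(\varphi+\frac{p}{3H}\right)\bigg|_{t=0}+O(\varepsilon^2). \tag{19}$$

*At every point with $\mathcal A(\mathbf x)\neq0$, as $t\to\infty$,*

$$(\Gamma t)^{1/(2K-2)}\Delta\to\operatorname{sgn}\mathcal A(\mathbf x),\qquad t\,m^2(R)\to\frac{3(2K-1)}{2(K-1)}H. \tag{20}$$

*Moreover, $k_{IJ}\to H\delta_{IJ}$ uniformly, and $e^{-2Ht}h(t)$ converges uniformly to a continuous Riemannian metric.*

By Eq. (19), $\mathcal A\not\equiv0$ on an open set of data. For example, this set contains a neighborhood of flat Friedmann data with $p=0$ and $\varphi$ comparable to $\varepsilon$. The power law is therefore sharp.

### 3.2 Evolution equations

We use Gaussian coordinates and transport $e_I$ parallelly along $\partial_t$. The standard $3+1$ decomposition of Eq. (6), whose geometric part is derived in [18], reads

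$$\partial_te_I=-k_{IJ}e_J, \tag{21}$$

$$\partial_tk_{IJ}+\theta k_{IJ}=-\mathrm{Ric}_{IJ}+\psi_I\psi_J+U\delta_{IJ}, \tag{22}$$

$$\partial_t\gamma_{IJB}+k_{IC}\gamma_{CJB}=D_Jk_{IB}-D_Bk_{IJ}, \tag{23}$$

$$\partial_t\varphi=p,\qquad \partial_tp+\theta p+U'(\varphi)=D_I\psi_I,\qquad \partial_t\psi_I+k_{IJ}\psi_J=e_Ip. \tag{24}$$

Here $\mathrm{Ric}$ is the Ricci tensor of $h$, and $S$ will denote its trace. The constraints are

$$S+\theta^2-k_{IJ}k_{IJ}=p^2+\psi_I\psi_I+2U,\qquad D_Ck_{CJ}-e_J\theta=p\psi_J. \tag{25}$$

We write $*$ for contractions with constant coefficients. With $v_J=\gamma_{CJC}$, we have

$$\mathrm{Ric}_{IJ}=e_C\gamma_{(IJ)C}-e_{(I}v_{J)}+\gamma*\gamma,\qquad S=-2e_Cv_C+\gamma*\gamma. \tag{26}$$

Since $Dk=D\kappa$, the terms without derivatives in $Dk$ have the form $\gamma*\kappa$. In particular, the second constraint gives

$$Z_J\equiv e_C\kappa_{CJ}-e_J\tau=p\psi_J+\gamma*\kappa. \tag{27}$$

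We only estimate actual solutions, so the constraints may be used freely. We eliminate $U$ from Eq. (22) with the first constraint, and we add and subtract $\delta_{IB}Z_J-\delta_{IJ}Z_B$ in Eq. (23). Let $\simeq$ denote equality up to a smooth function of $u$ that vanishes to second order at $u=0$. Using $U'(\varphi)=O(\varphi^2)$, we find

$$\begin{aligned}
\partial_t\kappa_{IJ}&\simeq-e_C\gamma_{(IJ)C}+e_{(I}v_{J)}-\delta_{IJ}e_Cv_C-3\sigma_{IJ},\\
\partial_t\gamma_{IJB}&\simeq e_J\kappa_{IB}-e_B\kappa_{IJ}+\delta_{IB}Z_J-\delta_{IJ}Z_B-\gamma_{IJB},\\
\partial_t\varphi&=p,\qquad \partial_tp\simeq e_I\psi_I-3p,\qquad \partial_t\psi_I\simeq e_Ip-\psi_I.
\end{aligned} \tag{28}$$

This system has the form

$$\partial_tu=\mathsf A^Ce_Cu+\mathsf Lu+Q(u), \tag{29}$$

where $\mathsf A^C$ and $\mathsf L$ are constant matrices and $Q(u)=O(|u|^2)$. In the inner product of Eq. (15),

$$\langle u,\mathsf A^C\tilde u\rangle=-\kappa_{IJ}\tilde\gamma_{IJC}-\tilde\kappa_{IJ}\gamma_{IJC}+\kappa_{CJ}\tilde v_J+\tilde\kappa_{CJ}v_J-\tau\tilde v_C-\tilde\tau v_C+p\tilde\psi_C+\tilde p\psi_C, \tag{30}$$

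so each $\mathsf A^C$ is symmetric. The linear part obeys

$$\langle u,\mathsf Lu\rangle=-3\sigma_{IJ}\sigma_{IJ}-\tfrac12\gamma_{IJB}\gamma_{IJB}-\psi_I\psi_I-3p^2+\varphi p\le\tfrac1{12}\varphi^2\le\tfrac1{12}|u|^2. \tag{31}$$

We next use the Moser inequalities [22]. For $s\ge1$, a product $X^{(s)}$ of at most $s$ of the fields $X_a$, and small $\|u\|_\infty$, they give

$$\begin{aligned}
\|\kappa e\|_s&\le C_s\left(\|\kappa\|_\infty\|e\|_s+\|e\|_\infty\|\kappa\|_s\right),\\
\|[X^{(s)},e_C]u\|_0&\le C_s\left(\|e\|_{C^1}\|u\|_s+\|e\|_s\|u\|_{C^1}\right),\\
\|Q(u)\|_s&\le C_s\|u\|_\infty\|u\|_s.
\end{aligned} \tag{32}$$

We apply $X^{(s)}$ to Eq. (29), pair the result with $X^{(s)}u$, and integrate over $\Sigma$. By Eq. (30), the principal term can be integrated by parts, which leaves a coefficient bounded by $C\|e\|_{C^1}$. Treating Eq. (21) in the same way, we obtain

$$\frac{d}{dt}\|u\|_s\le\left(\tfrac1{12}+C_s\|u\|_\infty+C_s\|e\|_{C^1}\right)\|u\|_s+C_s\|u\|_{C^1}\|e\|_s, \tag{33}$$

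$$\frac{d}{dt}\|e\|_s\le\left(-1+C_s\|u\|_\infty\right)\|e\|_s+C_s\|e\|_\infty\|u\|_s. \tag{34}$$

### 3.3 Global existence

We now prove Theorem 2(a). The local theory we need is that smooth data on a closed manifold have a unique maximal globally hyperbolic development, which depends continuously on the data over compact time intervals [23]. To apply it, extend $U$ smoothly to the real line. The extension plays no role, because $\varphi$ stays small.

Fix a small $\delta>0$ and take $\varepsilon_0\ll\delta$. Let $[0,T)$ be the largest interval on which the solution exists in Gaussian form and satisfies

$$\|u\|_\infty\le\delta,\qquad \|u\|_3\le\delta e^{t/6}. \tag{35}$$

Local existence gives $T>0$. The constants below do not depend on $\delta$, $\varepsilon$ or $T$. We write $\varpi=e^{-3t/4}$, take $\delta$ small enough that $\theta\ge5/2$, and use the Sobolev inequality $\|\cdot\|_{C^1}\le C\|\cdot\|_3$.

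*Step 1: spatial derivatives.* Eq. (21) gives $\|e\|_\infty\le C\varepsilon e^{-11t/12}$. Eq. (34) then gives

$$\frac{d}{dt}\|e\|_3\le-\tfrac{11}{12}\|e\|_3+C\varepsilon\varpi,$$

so that $\|e\|_3\le C\varepsilon\varpi$. Inserting this in Eq. (33), the growth rate of $\|u\|_3$ is at most $\frac1{12}+C\delta+C\varepsilon\le\frac16$. Hence

$$\|u\|_3\le\varepsilon e^{t/6},\qquad |e_Iu|\le C\|e\|_\infty\|u\|_{C^1}\le C\varepsilon^2\varpi. \tag{36}$$

Thus physical spatial derivatives decay exponentially, even though the Sobolev norm may grow.

*Step 2: geometry.* Eq. (36) gives $|\psi|\le C\varepsilon^2\varpi$. Eq. (23) becomes $\partial_t\gamma=-\gamma+O(\delta|\gamma|)+O(\varepsilon^2\varpi)$, so $|\gamma|\le C\varepsilon\varpi$. By Eq. (26), $|\mathrm{Ric}|\le C\varepsilon^2\varpi$. The trace-free part of Eq. (22) is then $\partial_t\sigma+\theta\sigma=O(\varepsilon^2\varpi)$, so $|\sigma|\le C\varepsilon\varpi$.

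*Step 3: the scalar field.* Define the smooth function $q(\varphi)=U'(\varphi)/\varphi$. The hypothesis on $W$ says that $q\ge0$. Since $q(0)=0$, we also have $q=O(\varphi^2)$, and we may assume $q\le1/4$. Along each line of fixed $\mathbf x$, Eq. (24) reads

$$\ddot\varphi+\theta\dot\varphi+q\varphi=D_I\psi_I=O(\varepsilon^2\varpi). \tag{37}$$

Let $\mu$ solve the Riccati equation

$$\dot\mu=q-\theta\mu+\mu^2,\qquad \mu(0)=0. \tag{38}$$

Put $\bar q=\sup q$, taken over $[0,T)\times\Sigma$. The right-hand side of Eq. (38) is nonnegative at $\mu=0$. At $\mu=\bar q$ it is at most $\bar q(1-\frac52+\frac14)\le0$. Hence $\mu$ exists on $[0,T)$, and $0\le\mu\le\bar q\le1/4$.

With $w=p+\mu\varphi$, Eq. (37) factorizes exactly into

$$\dot w+(\theta-\mu)w=O(\varepsilon^2\varpi),\qquad \dot\varphi=-\mu\varphi+w. \tag{39}$$

Since $\theta-\mu\ge2$, the first equation gives $|w|\le C\varepsilon\varpi$. Since $\mu\ge0$, the second gives

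$$|\varphi(t)|\le|\varphi(0)|+\int_0^t|w|\,ds\le C\varepsilon.$$

It follows that $|p|\le C\varepsilon$ and $\mu\le C\varepsilon^2$. The first constraint now reads

$$\tfrac23\theta^2=2U(\varphi)+p^2+O(\varepsilon^2\varpi), \tag{40}$$

so $|\theta-3|\le C\varepsilon^2$. Altogether $\|u\|_\infty\le C\varepsilon$. For small $\varepsilon_0$, both bounds in Eq. (35) therefore hold with $\delta/2$ in place of $\delta$.

*Step 4: continuation.* Suppose that $T<\infty$. The $C^1$ norms of $u$ and $e$ are bounded on $[0,T)$. Eqs. (33) and (34) and Grönwall's inequality then bound every Sobolev norm, and the equations bound all time derivatives. Also, $\partial_t\det e=-\theta\det e$ keeps the frame nondegenerate.

The solution thus extends smoothly to $t=T$, where it induces data satisfying the constraints. Local existence, together with Gaussian coordinates near this compact slice, continues it beyond $T$. The continuation is smooth because the equations fix all time derivatives at $T$. This contradicts the maximality of $T$, so $T=\infty$ and Eq. (17) holds.

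*Step 5: completeness.* Consider a future-directed causal geodesic of $g$ with affine parameter $s$ and momentum $P_\mu$. Normalize it by $g^{\mu\nu}P_\mu P_\nu=-\zeta$, where $\zeta\in\{0,1\}$. Its energy $E=-P_t$ satisfies

$$E^2=h^{ij}P_iP_j+\zeta/F,\qquad dt/ds=FE.$$

Because $E$ is the Hamiltonian for evolution in $t$, and $k$ is positive definite,

$$\frac{dE^2}{dt}=-2k^{ij}P_iP_j+\zeta\,\partial_tF^{-1}\le C. \tag{41}$$

Hence $dt/ds$ grows at most like $\sqrt{1+t}$, and $t$ stays bounded on bounded intervals of $s$. On such an interval the geodesic remains in a compact subset of the tangent bundle, so it can be extended. Setting $F=1$ gives the same conclusion for $\hat g$. This proves Theorem 2(a).

### 3.4 Late-time behavior

We now prove Theorem 2(b). By Eq. (8), $q=\lambda\varphi^n(1+O(\varphi))$, with $n=2K-2$ even. Define

$$M(t)=\int_0^t\mu\,ds,\qquad A=\varphi(0)+\int_0^\infty e^{M}w\,ds,\qquad y=Ae^{-M}. \tag{42}$$

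Since $\mu\le1/4$ and $|w|\le C\varepsilon\varpi$, the integral converges uniformly in $\mathbf x$. So $A$ is continuous and $|A|\le C\varepsilon$. Eq. (39) gives

$$\varphi=y-e^{-M}\int_t^\infty e^Mw\,ds=y+O(\varepsilon\varpi),\qquad \dot y=-\mu y. \tag{43}$$

It also gives $w=p(0)\exp[-\int_0^t(\theta-\mu)\,ds]+O(\varepsilon^2\varpi)$. Together with $|\theta-3|+\mu\le C\varepsilon^2$, this yields

$$A=\varphi(0)+\tfrac13p(0)+O(\varepsilon^2),$$

which is Eq. (19) for $\mathcal A=\sqrt{2/3}\,A$.

To determine $\mu$, we use the following estimate. Let $1\le j\le2n$. Since $\mu\le C\varepsilon^2$, we have $|y(s)|^j\le e^{t-s}|y(t)|^j$ for $s\le t$. Variation of constants then shows that

$$\dot z+c(t)z=O(|y|^j+\varepsilon\varpi),\quad c\ge2,\quad z(0)=O(\varepsilon)\quad\Longrightarrow\quad z=O(|y|^j+\varepsilon\varpi). \tag{44}$$

Applied to Eq. (38) with $c=\theta-\mu$, this gives $\mu=O(|y|^n+\varepsilon\varpi)$. Hence $p=w-\mu\varphi=O(|y|^{n+1}+\varepsilon\varpi)$, and Eq. (40) gives

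$$\theta-3=O(|y|^{n+2}+\varepsilon\varpi). \tag{45}$$

Next, the difference $\nu=\mu-q(y)/3$ satisfies

$$\dot\nu+3\nu=q(\varphi)-q(y)+\mu\left(3-\theta+\mu+\tfrac13yq'(y)\right)=O(|y|^{2n}+\varepsilon\varpi). \tag{46}$$

A second use of Eq. (44) bounds $\nu$ by the same quantity. We can therefore write

$$\mu=\frac\lambda3y^n\big(1+O(|y|)\big)+\rho,\qquad |\rho|\le C\varepsilon\varpi. \tag{47}$$

If $A=0$, then $y=0$ and Eq. (18) follows from Eq. (43). If $A\ne0$, let $J(t)=\exp(n\int_t^\infty\rho\,ds)=1+O(\varepsilon\varpi)$. Eqs. (43) and (47) give

$$\frac{d}{dt}\left(Jy^{-n}\right)=\frac{n\lambda}{3}J\,\big(1+O(|y|)\big). \tag{48}$$

Since $|y|\le C\varepsilon$, integration yields

$$y^{-n}=\left(A^{-n}+\frac{n\lambda}{3}t\right)\big(1+O(\varepsilon)\big). \tag{49}$$

By Eqs. (4) and (8), $n\lambda A^n/3=\Gamma\mathcal A^n$. Eqs. (7), (43) and (49) now give Eq. (18).

Eq. (49) shows that $y\to0$. Eq. (48) then improves it to $y^{-n}/t\to n\lambda/3$, which is the first limit in Eq. (20). The second limit follows because Eqs. (2)–(4) give

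$$m^2=4H^2(2K-1)\,a\,\Delta^n\big(1+O(\Delta)\big).$$

Finally, Eqs. (17), (45) and (49) give $|\kappa|\le C(1+t)^{-1-2/n}$, which is integrable in $t$. By Eq. (21), $\partial_t(e^te_I)=-\kappa_{IJ}e^te_J$. The frame $e^te_I$ therefore converges uniformly to a nondegenerate frame, and $e^{-2t}h$ converges with it. This proves Theorem 2(b).

### 3.5 Proof of the criterion

We can now prove Theorem 1. If all derivatives of order at least three vanish at $R_d$, analyticity and $W(R_d)=W'(R_d)=0$ give $f=f'(R_d)R^2/(2R_d)$. Otherwise Eq. (3) applies. Since $(f/R^2)'=-W/R^3$, statements 2 and 3 are both equivalent to $(R-R_d)W\ge0$ near $R_d$.

Suppose that this inequality holds. On the toroidal background, $u=0$ and $e=O(e^{-t})$. On the spherical background, with $X_a$ a left-invariant orthonormal frame, both $u$ and $e$ are $O(e^{-t})$. The norm in Eq. (16) is thus arbitrarily small on a late background slice. By continuous dependence, nearby solutions stay close to the background up to that slice and have a small norm there, with the frame chosen by the Gram-Schmidt process. Theorem 2(a) then gives stability.

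Suppose instead that the inequality fails. By Eq. (3), $\varphi U'(\varphi)<0$ on one side of zero. After replacing $\varphi$ by $-\varphi$ if necessary, $U'<0$ on some interval $(0,\varphi_1]$. Take Friedmann data with $p=0$ and $\varphi=\varphi_0\in(0,\varphi_1)$, adjusting the scale factor or expansion rate to satisfy the constraint. These data can be chosen to approach the background as $\varphi_0\to0$.

Assume that the solution is future complete and that $\varphi<\varphi_1$ forever. Then $p>0$ for $t>0$, because $\dot p=-U'>0$ whenever $p=0$. So $\varphi\in[\varphi_0,\varphi_1]$, where $-U'\ge c_0>0$. The spatial curvature is nonnegative, so Eq. (25) gives $\theta\le C(1+p)$. Therefore

$$\dot p\ge c_0-C(1+p)\,p. \tag{50}$$

This keeps $p$ above a positive constant at late times, which contradicts the boundedness of $\varphi$. Arbitrarily small perturbations thus either reach the fixed value $\varphi_1$ or are incomplete. The point is unstable, and Theorem 1 is proved.

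## 4. Retesting $f(R)$ gravity with the nonlinear criterion

In this section, Theorem 1 is applied to the models of Subsection 2.3 over their whole parameter ranges. Define

$$\bar W=2\bar f-x\bar f',\qquad N=\bar W-x\bar W'=x^2\bar f''-2x\bar f'+2\bar f=x^3\left(\bar f/x\right)''. \tag{51}$$

A point $x_d=R_d/R_c>0$ with $\bar f'(x_d)>0$ is a massless de Sitter point exactly when $\bar W(x_d)=N(x_d)=0$. None of the models is locally proportional to $R^2$. Stability therefore requires $\bar f'''$ to change sign from positive to negative at $x_d$.

### 4.1 Excluded models

We have $N'=x^2\bar f'''$. If $\bar f$, $x\bar f'$ and $x^2\bar f''$ vanish as $x\to0$, as they do in all our models, every massless point obeys the sum rule

$$\int_0^{x_d}x^2\bar f'''(x)\,dx=0. \tag{52}$$

At a stable point, $\bar f'''>0$ just below $x_d$, so $\bar f'''$ must also be negative somewhere in $(0,x_d)$. Hence *a stable massless scalar polarization requires at least two sign changes of $f'''$ on $R>0$.*

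For the Starobinsky model,

$$\bar f'''=-4\alpha\beta(\beta+1)\,x\,\frac{(2\beta+1)x^2-3}{(1+x^2)^{\beta+3}}, \tag{53}$$

which changes sign once. The Tsujikawa model has $\bar f'''=-2\alpha\,\mathrm{sech}^2x\,(3\tanh^2x-1)$, which also changes sign once. The exponential model has $\bar f'''=-\alpha e^{-x}$, which never does. All three are excluded.

The Hu-Sawicki model needs a separate calculation. Put $b=2\beta$ and $z=1/(1+x^b)\in(0,1)$. Using $x\,dz/dx=-bz(1-z)$, the conditions $N=0$ and $\bar f'''=0$ become

$$2b^2z^2-b(b+3)z+2=0,\qquad b^2(6z^2-6z+1)-3b(2z-1)+2=0. \tag{54}$$

Subtracting three times the first equation from the second gives

$$(b-1)(b+4-3bz)=0. \tag{55}$$

If $b=1$, the first equation is $2(z-1)^2=0$. Otherwise $bz=(b+4)/3$, and the first equation is $(b-2)(b+7)=0$, so $b=2$. In both cases $z=1$, which lies outside the allowed range. The Hu-Sawicki model is thus excluded for all $\alpha,\beta>0$, and the observational bound on $\beta$ used in [7] is not needed.

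### 4.2 The Gogoi-Dev model

Let $c=\pi\beta/\alpha$. Differentiating Eq. (13) gives

$$\bar f'''=-\frac\alpha\pi e^{-x}\big(r(x)+c\big),\qquad r(x)=\frac{8x^3(3x^4-5)e^x}{(1+x^4)^3}. \tag{56}$$

Let $\bar r(x)$ be the mean of $r$ over $(0,x)$ with weight $s^2e^{-s}ds$. Then

$$N=-\frac\alpha\pi\,\big(\bar r(x)+c\big)\int_0^xs^2e^{-s}ds. \tag{57}$$

The conditions $N=\bar f'''=0$ thus read $r(x_d)=\bar r(x_d)=-c<0$.

The function $r$ is negative exactly on $(0,x_1)$, where $x_1=(5/3)^{1/4}$. On this interval,

$$\frac{d}{dx}\ln(-r)=\frac3x+1-\frac{12x^3}{5-3x^4}-\frac{12x^3}{1+x^4} \tag{58}$$

decreases strictly from $+\infty$ to $-\infty$. So there is an $x_*$ with $r'<0$ on $(0,x_*)$ and $r'>0$ on $(x_*,x_1)$.

It follows that $r<\bar r$ on $(0,x_*]$, while $r(x_1)=0>\bar r(x_1)$. Hence $r-\bar r$ has a zero in $(x_*,x_1)$. Since $\bar r'$ is a positive multiple of $r-\bar r$, we have $(r-\bar r)'=r'>0$ at any such zero, so the zero is unique. This fixes $x_d$ and $c$, and it gives

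$$\bar f''''(x_d)=-\frac\alpha\pi e^{-x_d}r'(x_d)<0. \tag{59}$$

The remaining condition $\bar W(x_d)=0$ is

$$x_d=\frac\alpha\pi\left\{2\left[\arctan(x_d^2)-\frac{x_d^2}{1+x_d^4}\right]+c\left[2-(2+x_d)e^{-x_d}\right]\right\}. \tag{60}$$

Both square brackets are positive, so this fixes a unique $\alpha>0$, and hence $\beta$.

It remains to find the sign of $\bar f'$. The mean $\bar r$ decreases on $(0,x_d)$ and increases on $(x_d,x_1]$. Beyond $x_1$ we have $r+c>0$. Hence $\bar r+c>0$ for all $x\ne x_d$, and Eqs. (51) and (57) show that $\bar f/x$ is strictly concave. Since it tends to $1$ at infinity, it is strictly increasing.

The condition $\bar W(x_d)=0$ says that the tangent to $\bar f/x$ at $x_d$ passes through the origin. Its slope is positive, so $\bar f'(x_d)=2\bar f(x_d)/x_d>0$. By strict concavity, the graph lies below this tangent, so

$$\bar f'(0)=\lim_{x\to0}\bar f/x=1-\beta<0. \tag{61}$$

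*The Gogoi-Dev model therefore has a stable massless point for exactly one pair $(\alpha,\beta)$, and this point has order $K=2$.* The numerical values reported in [7] are $x_d\approx0.91$, $\alpha\approx0.35$ and $\beta\approx1.04$. By Eq. (61), the graviton is a ghost on the Minkowski solution of this model. That is permitted in [7], where $f'>0$ is only required above a positive curvature, but it raises the question of whether the ghost can be avoided.

### 4.3 Ghost-free models of every order

Fix $K\ge2$ and a small $\eta>0$, and set $R_c=R_d$. Define

$$B_0(x)=\exp\left[-\left(\frac{x-1}{\eta}\right)^{2K-2}\right],\qquad B_1(x)=(x-1)^{2K}\exp\left[-\left(\frac{x-3/4}{\eta}\right)^2\right], \tag{62}$$

$$B=B_0+\xi B_1,\qquad \xi=\frac{\frac12-\int_0^1xB_0\,dx}{\int_0^1xB_1\,dx}. \tag{63}$$

Since $B_0\le1$, with equality only at $x=1$, we have $\xi>0$. Thus $B>0$, $B(1)=1$ and $\int_0^1xB\,dx=\frac12$. Our model is the entire function

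$$\bar f(x)=c_\eta\left[\left(1-\int_0^1B\,ds\right)x+\int_0^x(x-s)B(s)\,ds\right],\qquad c_\eta=\left(1+\int_1^\infty B\,ds\right)^{-1}. \tag{64}$$

Direct substitution gives $\bar f(0)=0$, $\bar f''=c_\eta B>0$ and $\bar f'(\infty)=1$. It also gives

$$2\bar f(1)=\bar f'(1)=\bar f''(1)=c_\eta, \tag{65}$$

so $x_d=1$ is a massless de Sitter point. Near this point, $B=1-[(x-1)/\eta]^{2K-2}+O((x-1)^{2K})$. The point therefore has order $K$, with $a=\eta^{2-2K}/(2K-1)$, and it is nonlinearly stable.

The model approaches $R-2\Lambda$ at large curvature, because

$$\bar f(x)-x+\frac{2\Lambda}{R_d}=c_\eta\int_x^\infty(s-x)B\,ds,\qquad \frac{2\Lambda}{R_d}\equiv c_\eta\int_0^\infty sB\,ds. \tag{66}$$

Now let $\eta\to0$. Then $\int_0^\infty(1+x)B_0\,dx\to0$, while $B_1$ concentrates at $x=3/4$ with Gaussian tails. Eq. (63) gives $\int_0^1B\,dx\to\frac12\big/\frac34=\frac23$ and $\int_1^\infty(1+x)B\,dx\to0$. Consequently,

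$$\bar f'(0)\to\tfrac13,\qquad c_\eta\to1,\qquad \Lambda\to R_d/4. \tag{67}$$

*For every $K\geq 2$ and all small $\eta$, Eq. (64) thus has a stable massless point of order $K$, and it satisfies $0<f'<1$ and $f''>0$ for all $R\ge0$.* On the whole range $R\ge R_d$, both $f-(R-2\Lambda)$ and $f'-1$ tend uniformly to zero as $\eta\to0$. For comparison, the Gogoi-Dev point has $f'(R_d)\approx0.46$ [7].

## 5. Discussions and conclusions

A massless scalar polarization needs a de Sitter background at which linear theory gives no verdict on stability. We have shown that, for analytic $f$, this background is stable under the full vacuum field equations exactly when $f(R)/R^2$ has a local maximum. The perturbations may be inhomogeneous, and they include tensor waves and the back-reaction of the scalar field.

The massless case differs from the massive one at late times. Shear and spatial curvature still decay exponentially, but the Ricci scalar relaxes as $t^{-1/(2K-2)}$. Where $\mathcal A\neq0$, its leading behavior retains only the sign of $\mathcal A$. If $\mathcal A$ takes both signs, regions approaching $R_d$ from above and from below are separated by its zero set, on which the decay is exponential. The local mass, which governs the longitudinal mode, obeys a law that depends only on $H$ and $K$. For $K=2$ it is $m^2\sim9H/(2t)$.

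The dependence on model structure noticed in [7] is largely explained by the sum rule in Eq. (52). It excludes the Starobinsky, exponential and Tsujikawa models at once, and a short calculation excludes the Hu-Sawicki model. The Gogoi-Dev model survives at one parameter point, with a ghost at zero curvature. The models in Eq. (64) show that this ghost is avoidable, that every order $K$ occurs, and that $f'$ can be arbitrarily close to $1$ for all $R\ge R_d$.

Our results are classical, concern vacuum solutions on compact slices, and apply in a neighborhood of de Sitter space whose size depends on the model. A stable massless point also requires the two tunings $m=0$ and $f'''(R_d)=0$. Natural next steps are to include matter in Theorem 2 and to compare the models of Subsection 4.3 with cosmological and local gravity data, which we have not attempted here.
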